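\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\title{Uneven Splittings and Deep Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
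\maketitle

\begin{abstract}
Given probability measures $\mu_1,\ldots,\mu_n$ on $\RR^n$ and ratios $\alpha_i\in(0,1)$, we look for a hyperplane that cuts the fraction $\alpha_i$ from each $\mu_i$. Breuer proved that there is one if the images of certain auxiliary functions can be separated. We show that separation is needed only within one hyperplane and along one direction at a time.

This yields an alternative that requires no hypothesis on the measures. Either the desired hyperplane exists, or there is a flat of codimension two such that every closed half-space containing it has $\mu_i$-measure at least $\frac12\min\{\alpha_i,1-\alpha_i\}$ for all $i$. For every $n\geq3$ and every $\alpha\neq(\frac12,\ldots,\frac12)$, none of these $n$ bounds can be raised, even if the others are lowered to arbitrary positive numbers. We also find the exact bounds in the plane, and we extend the alternative to $m\leq n$ measures.
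\end{abstract}

\section{Introduction}

However the three ingredients of a sandwich are arranged, one straight cut divides each of them evenly. This is the three-dimensional case of the ham sandwich theorem \cite{st}.

\begin{theorem}
Any $n$ continuous probability measures on $\RR^n$ are bisected by a common hyperplane.
\end{theorem}

Suppose that we ask instead for a half-space of $\mu_i$-measure $\alpha_i$ for each $i$. Concentric balls show that there may be none, and so do three balls in $\RR^3$ with collinear centers. In both examples a flat of codimension two runs through the middle of all the measures. Is such a flat always present when the cut fails to exist, and how deep inside the measures must it lie? The following results bear on this question.

B\'ar\'any, Hubard and Jer\'onimo \cite{bhj} prove that all ratios occur if the supports are well separated, that is, if no $(n-2)$-flat meets all their convex hulls. Steiger and Zhao \cite{sz} treat finite point sets. Further proofs and variants are given in \cite{sot,fw}.

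Breuer \cite{breuer} allows the supports to overlap. For each measure and each direction he picks a point on a hyperplane with that normal which cuts off the right fraction. His main theorem gives the cut provided that the $n$ resulting sets of points are bounded and can be separated by hyperplanes.

Karasev \cite{karasev} replaces separation by a topological condition. Consider the hyperplanes that leave at least $\min\{\alpha_i,1-\alpha_i\}$ of each $\mu_i$ on both sides. If they can be oriented continuously, then the cut exists.

Borzechowski, Haslebacher, Hoang, Schnider and Weber \cite{bhhsw} propose a relaxation in which the separating hyperplanes may misplace some points. We will see in section \ref{sec:comparison} that their statement about this relaxation needs a correction when $n\geq 3$.

Deep flats are the subject of the center transversal theorem of Dol'nikov \cite{dol} and \v{Z}ivaljevi\'c and Vre\'cica \cite{zv}, which extends Rado's theorem \cite{rado}. The depth of a flat is the infimum of the measures of the closed half-spaces containing it. Any $m-1$ measures on $\RR^n$ have a common $(m-2)$-flat of depth at least $1/(n-m+3)$. For $m$ measures there need not be a common $(m-2)$-flat of positive depth. Portal and Rubin \cite{pr} prove Helly-type theorems for deep flats, and compare them with the transversals of a convex set at the cost of a factor of order $n$ in the depth.

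Our aim is to weaken Breuer's hypothesis far enough to answer the question above. We attach to each measure not one set in $\RR^n$, but an interval for each relevant hyperplane and each direction in it. The intervals need not be projections of a single convex set. Theorem \ref{thm:main} says that the cut exists if the $n$ intervals never have a common point. It contains the theorems of Breuer and Karasev, and it has a version for any number $m\leq n$ of measures. From it we derive theorem \ref{thm:depth}: \emph{if $m$ measures cannot be cut in the ratios $\alpha_i$, then some $(m-2)$-flat has depth at least $\min\{\alpha_i,1-\alpha_i\}/(n-m+2)$ for every $\mu_i$.} For $m=n$ the loss is a factor of $2$ in every dimension. Breuer's theorem does not give this with any constant factor (proposition \ref{prop:gap}).

We determine exactly which positive depths can be guaranteed, for all uneven ratios in $(0,1)$, whenever $m\geq3$ or $m=n$. The one case in which we leave the optimal bounds open is $m=2<n$ with both ratios strictly on the same side of $\frac12$.

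Sections \ref{sec:definitions} and \ref{sec:aux} fix the notation and introduce the auxiliary functions. Section \ref{sec:examples} constructs the extremal examples. The two main theorems are stated in section \ref{sec:main}. We prepare the topology in section \ref{sec:tool} and prove the first theorem in section \ref{sec:proof}. In section \ref{sec:existence} we choose auxiliary functions and obtain the second theorem, as well as the earlier criteria. Section \ref{sec:plane} completes the planar case, and section \ref{sec:comparison} compares depth with separation by hyperplanes.

\section{Definitions}
\label{sec:definitions}

Throughout, $2\leq m\leq n$ and $[m]=\{1,\ldots,m\}$. A \emph{$k$-flat} is an affine subspace of dimension $k$. We write
\[ r=n-m+2 \]
for the codimension of an $(m-2)$-flat. The classical setting is $m=n$, $r=2$.

A \emph{measure} is a Borel probability measure. It is \emph{continuous} if it has a density. The oriented hyperplane $H=\{x:\sprod{v}{x}=\lambda\}$ bounds the half-spaces
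\[ H^+=\{x:\sprod{v}{x}\geq\lambda\},\qquad H^-=\{x:\sprod{v}{x}\leq\lambda\}. \]
We scale $(v,\lambda)$ to lie in $S^n\subset\RR^n\times\RR$. The two \emph{poles} $(0,\pm1)$ are not hyperplanes; they give $H^+=\emptyset$ and $H^+=\RR^n$. For continuous measures $\mu_1,\ldots,\mu_m$ the map
\[ F:S^n\to[0,1]^m,\qquad F(v,\lambda)=(\mu_i(H^+))_{i\in[m]} \]
is continuous by dominated convergence. It satisfies $F(-z)=\one-F(z)$, where $\one=(1,\ldots,1)$.

For $\alpha\in[0,1]^m$ put $\ba_i=\min\{\alpha_i,1-\alpha_i\}$, and call $\alpha$ \emph{uneven} if $\alpha\neq\frac12\one$. An \emph{$\alpha$-splitting} is an oriented hyperplane with $\mu_i(H^+)\geq\alpha_i$ and $\mu_i(H^-)\geq1-\alpha_i$ for all $i$. For continuous $\mu_i$ this means $\mu_i(H^+)=\alpha_i$. The \emph{depth} of a flat $L\neq\RR^n$ is
\[ \depth_\mu L=\inf\{\mu(G): G\supset L \text{ is a closed half-space}\}. \]
We call $L$ \emph{$\beta$-deep} if $\depth_{\mu_i}L\geq\beta_i$ for all $i\in[m]$. For $\alpha\in(0,1)^m$ and $\beta\in(0,1]^m$ we say that \emph{the alternative holds for $(\alpha,\beta)$} if any $m$ measures on $\RR^n$ have an $\alpha$-splitting or a $\beta$-deep $(m-2)$-flat.

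\begin{lemma}
\label{lem:limit}
Suppose that $\mu_i^k\to\mu_i$ weakly as $k\to\infty$, for each $i\in[m]$.
\begin{enumerate}
\item If closed half-spaces $G_k$ tend to $G$, then $\mu_i(G)\geq\limsup\mu_i^k(G_k)$. If flats $L_k$ tend to $L$, then $\depth_{\mu_i}L\geq\limsup\depth_{\mu_i^k}L_k$.
\item Let $\alpha\in(0,1)^m$ and $\beta\in(0,1]^m$. If $\mu^k_1,\ldots,\mu^k_m$ have an $\alpha$-splitting for infinitely many $k$, then so do $\mu_1,\ldots,\mu_m$. The same holds for $\beta$-deep $(m-2)$-flats.
\end{enumerate}
\end{lemma}

\begin{proof}
If rigid motions $\rho_k$ tend to the identity, the images of $\mu_i^k$ under $\rho_k^{-1}$ still tend to $\mu_i$. Hence $\limsup\mu_i^k(\rho_kG)\leq\mu_i(G)$ for every closed set $G$. Writing $G_k=\rho_kG$, or $L_k=\rho_kL$, gives 1.

For $b>0$ there is a closed ball of $\mu_1^k$-measure greater than $1-b$ for all $k$. Every flat of $\mu_1^k$-depth at least $b$ meets it. An $\alpha$-splitting has depth at least $\ba_1$. So in both cases of 2.\ we can pass to a convergent subsequence and apply 1.
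\end{proof}

By convolution, it is therefore enough to prove the alternative for measures with positive densities. Likewise, every counterexample can be made continuous.

\section{Auxiliary Functions}
\label{sec:aux}

Let $\mu_1,\ldots,\mu_m$ be continuous. We say that \emph{Breuer's hypothesis} holds for $\alpha$ if there are bounded functions $g_i:S^{n-1}\to\RR^n$ with
\[ \mu_i\{x:\sprod{v}{x}\geq\sprod{v}{g_i(v)}\}=\alpha_i\quad\text{for all $v$ and $i$,} \]
such that no $(m-2)$-flat meets all the sets $K_i=\conv\im g_i$. In \cite{breuer} one has $m=n$, and any two complementary subfamilies of the images are required to be strictly separated by a hyperplane. That implies our formulation by Radon's theorem. Looking at both $g_i(v)$ and $g_i(-v)$, we see that
\begin{equation}
\label{eq:K}
\text{an open half-space disjoint from $K_i$ has $\mu_i$-measure at most $\ba_i$.}
\end{equation}

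We now define a local substitute for the $K_i$. Let $\alpha\in[0,1]^m\setminus\{\zero,\one\}$, and let $X\subset S^n$ be the preimage under $F$ of the line segment from $\alpha$ to $\one-\alpha$. This set is compact, satisfies $X=-X$ and avoids the poles. We call the unoriented hyperplanes that it represents \emph{intermediate}. They have $\mu_i$-depth at least $\ba_i$ for all $i$.

Let $M_X$ be the compact space of pairs $(H,U)$, where $H$ is an intermediate hyperplane and $U$ is an $(r-1)$-dimensional linear subspace parallel to $H$. Write $\pi_U$ for the orthogonal projection onto $U$. A point $y\in U$ stands for the $(m-2)$-flat
\[ L(H,U,y)=\{x\in H:\pi_Ux=y\}. \]

\begin{definition}
An \emph{auxiliary function} $f$ assigns to each $(H,U)\in M_X$ a non-empty convex set $f(H,U)\subset U$, in such a way that the graph $\{(H,U,y):y\in f(H,U)\}$ is compact. Auxiliary functions $f_1,\ldots,f_m$ are \emph{separated} if
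\[ f_1(H,U)\cap\cdots\cap f_m(H,U)=\emptyset\quad\text{for all }(H,U)\in M_X. \]
\end{definition}

For $m=n$ the subspace $U$ is a line and the values of $f$ are intervals.

\begin{example}
\label{ex:aux}
(a) Let $K_1,\ldots,K_m$ be compact convex sets, each of which meets every intermediate hyperplane. Then $f_i(H,U)=\pi_U(H\cap K_i)$ are auxiliary functions. They are separated if no $(m-2)$-flat meets all the $K_i$.

(b) Let points $c_1(H),\ldots,c_m(H)\in H$ depend continuously on the intermediate hyperplane $H$. Then $f_i(H,U)=\{\pi_Uc_i(H)\}$ are auxiliary functions. They are separated if the $m$ points are affinely independent for each single $H$. The images of the $c_i$ may overlap.
\end{example}

\section{Sandwiches With Neither Splittings Nor Deep Flats}
\label{sec:examples}

Our examples start from one measure on $\RR^r$. Write $z=(z',z_r)$ with $z'\in\RR^{r-1}$, and let $D=\{z:|z'|\leq1,\ z_r=0\}$.

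\begin{example}
\label{ex:simplex}
Take a simplex in the cylinder $|z'|<1$ with a vertex $y_0$ at height $z_r=-1$ and vertices $y_1,\ldots,y_r$ at height $1$. Let $B_j$ be a sufficiently small ball centered at $y_j$. Given $c\in(0,\frac12]$, let $\nu$ be any continuous measure with $\nu(B_0)=1-c$ and $\nu(B_j)=c/r$ for $j\geq1$. It has two properties.
\begin{itemize}
\item[(P1)] Every point with $z_r\geq-\frac12$ has $\nu$-depth at most $c/r$.
\item[(P2)] Every closed half-space containing $D$ has $\nu$-measure at least $c$.
\end{itemize}
For (P1), let $b_0,\ldots,b_r$ be the barycentric coordinates. The point has $b_0\leq\frac34$, so it lies in a half-space $b_j\geq\frac1{4r}$ with $j\geq1$. This half-space misses all the balls except $B_j$. For (P2), note that the half-space contains the upper or the lower half of the cylinder.
\end{example}

\begin{lemma}
\label{lem:two}
Let $0<a_1\leq\frac12\leq a_2<1$ with $a_1<a_2$, and let $\beta_1>a_1/r$ and $\beta_2>0$. There are continuous measures $\nu_1,\nu_2$ on $\RR^r$ with no $(a_1,a_2)$-splitting and no $(\beta_1,\beta_2)$-deep point.
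\end{lemma}

\begin{proof}
Take $\nu$ from example \ref{ex:simplex} with $c=a_1$. Fix $0<\eta<\min\{\frac12,\beta_2,\beta_1-a_1/r\}$ and put $\kappa=\eta(a_2-a_1)/(1-2\eta)>0$. Let $\omega$ be uniform on the ellipsoid $|z'|^2/R^2+4z_r^2\leq1$. The linear map that rescales this ellipsoid to the unit ball sends $D$ to within $1/R$ of the center. So for large $R$ every point of $D$ has $\omega$-depth greater than $\frac12-\kappa$. Put
\[ \nu_1=(1-\eta)\nu+\eta\omega,\qquad \nu_2=\eta\nu+(1-\eta)\omega. \]
Solving two linear equations shows that an $(a_1,a_2)$-splitting would have $\nu(H^+)=a_1-\kappa$ and $\omega(H^+)=a_2+\kappa$. The second equation gives $\omega(H^-)\leq\frac12-\kappa$, so $D\subset H^+$. The first now contradicts (P2).

By (P1), a point with $z_r\geq-\frac12$ has $\nu_1$-depth at most $a_1/r+\eta<\beta_1$. Every other point lies in the half-space $z_r\leq-\frac12$, whose $\nu_2$-measure is at most $\eta<\beta_2$.
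\end{proof}

\begin{prop}
\label{prop:sharp}
Let $\alpha\in(0,1)^m$ be uneven. If $m=2$, assume that $(\alpha_1-\frac12)(\alpha_2-\frac12)\leq0$. If $\beta\in(0,1]^m$ has $\beta_j>\ba_j/r$ for some $j$, then the alternative fails for $(\alpha,\beta)$.
\end{prop}

\begin{proof}
Renumber so that $j=1$ and $(\alpha_1,\alpha_2)\neq(\frac12,\frac12)$. Take $\nu_1,\nu_2$ from lemma \ref{lem:two} with $a_1=\ba_1$ and $a_2=1-\ba_2$. If $m=2$, then $r=n$ and $(a_1,a_2)$ equals $\alpha$ or $\one-\alpha$, so we are done.

Let $m\geq3$. Write $\RR^n=\RR^r\times\RR\times\RR^{m-3}$, with coordinates $z$ and $w$ on the first two factors. Let $\mu_3,\ldots,\mu_m$ be point masses at $m-2$ points that affinely span $A=\{z=0,\ w=0\}$. For $i=1,2$ let $\mu_i$ be the image of $\nu_i$ under $z\mapsto s_i(z,1,0)$, where $s_i=1$ if $\alpha_i=a_i$ and $s_i=-1$ otherwise.

An $\alpha$-splitting passes through the point masses, so it has the form $H^+=\{\sprod{v}{z}+tw\geq0\}$. If $v=0$, then $\mu_1$ lies strictly on one side, which is impossible. If $v\neq0$, then $\{\sprod{v}{z}+t\geq0\}\subset\RR^r$ has $\nu_i$-measure $a_i$ for $i=1,2$, which is impossible too.

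A $\beta$-deep $(m-2)$-flat $L$ also contains the point masses. So $L=A+\RR(z_0,w_0,0)$, where we may take $w_0\in\{0,1\}$. If $w_0=0$, then $L$ lies in the half-space $s_1w\leq0$, of $\mu_1$-measure zero. Let $w_0=1$. If a half-space $\{\sprod{v}{z}+t\geq0\}$ of $\RR^r$ has $z_0$ on its boundary, then its $\nu_i$-measure is the $\mu_i$-measure of $\{s_i(\sprod{v}{z}+tw)\geq0\}\supset L$. Hence $z_0$ is $(\beta_1,\beta_2)$-deep for $\nu_1,\nu_2$, a contradiction.
\end{proof}

\section{The Main Results}
\label{sec:main}

We write $\HH^*$ for singular cohomology with coefficients in $\ZZ_2$.

\begin{theorem}
\label{thm:main}
Let $\mu_1,\ldots,\mu_m$ be continuous measures on $\RR^n$, where $2\leq m\leq n$, and let $\alpha\in[0,1]^m\setminus\{\zero,\one\}$. If there are separated auxiliary functions $f_1,\ldots,f_m$, then some hyperplane satisfies $\mu_i(H^+)=\alpha_i$ for all $i\in[m]$.

More precisely, the set $C\subset S^n$ of $\alpha$-splittings satisfies $\HH^{m-1}(S^n\setminus C)\neq0$.
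\end{theorem}

The second assertion implies the first, because $0<m-1<n$. For a suitable choice of the $f_i$, theorem \ref{thm:main} shows that the examples of section \ref{sec:examples} are extremal.

\begin{theorem}
\label{thm:depth}
Let $2\leq m\leq n$ and $\alpha\in(0,1)^m$.
\begin{enumerate}
\item Let $\mu_1,\ldots,\mu_m$ be arbitrary Borel probability measures on $\RR^n$. If they have no $\alpha$-splitting, then there is an $(m-2)$-flat $L$ with
\[ \depth_{\mu_i}L\geq\frac{\min\{\alpha_i,1-\alpha_i\}}{n-m+2}\quad\text{for all }i\in[m]. \]
\item Let $\alpha$ be uneven, and if $m=2$ let $(\alpha_1-\frac12)(\alpha_2-\frac12)\leq0$. For $\beta\in(0,1]^m$, the alternative holds for $(\alpha,\beta)$ if and only if $\beta_i\leq\ba_i/(n-m+2)$ for all $i\in[m]$.
\end{enumerate}
\end{theorem}

For instance, suppose that no flat of codimension two has depth at least $\tau>0$ for each of $n$ given measures on $\RR^n$. Then they have an $\alpha$-splitting for every $\alpha\in[2\tau,1-2\tau]^n$.

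\section{The Topological Tool}
\label{sec:tool}

Let $\Gr$ be the Grassmannian of $(r-1)$-dimensional linear subspaces of $\RR^n$, and let $\gamma$ be its tautological bundle. These subspaces have codimension $m-1$. Hence
\[ M=\{([v,\lambda],U)\in\RP^n\times\Gr: v\perp U\} \]
is a bundle over $\Gr$ with fiber $\RP^{m-1}$. Let $E$ be the vector bundle over $M$ with fiber
\[ \{(u_1,\ldots,u_m)\in U^m:u_1+\cdots+u_m=0\}. \]
It is isomorphic to the pullback of $\gamma^{\oplus(m-1)}$. Let $e$ be its top Stiefel--Whitney class, and let $\xi\in \HH^1(M)$ be the pullback of the generator of $\HH^1(\RP^n)$. The standard facts used below can be found in \cite{hatcher,ms}.

\begin{lemma}
\label{lem:product}
$\xi^{m-1}e\neq0$ in $\HH^*(M)$.
\end{lemma}

\begin{proof}
The rank of $\gamma^{\oplus(m-1)}$ equals the dimension of $\Gr$. Projecting the first $m-1$ standard basis vectors to $U$ defines a section. Its only zero is the orthogonal complement $U_0$ of these vectors. This zero is transverse: in the chart given by the graphs of linear maps $T:U_0\to U_0^\perp$, the derivative sends $T$ to the list of its rows. So the top Stiefel--Whitney class of $\gamma^{\oplus(m-1)}$ is non-zero.

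The classes $1,\xi,\ldots,\xi^{m-1}$ restrict to a basis of the cohomology of each fiber of $M\to\Gr$. By the Leray--Hirsch theorem they form a basis of $\HH^*(M)$ as a module over $\HH^*(\Gr)$. The claim follows.
\end{proof}

The first half of this proof is the fact behind the center transversal theorem \cite{dol,zv}. We combine it with the principle that an odd map from a space of large index is cohomologically non-trivial, which is also used by Karasev \cite{karasev}.

\begin{lemma}
\label{lem:key}
Let $\Phi:S^n\to\RR^m$ be continuous and odd. Let $a\in\RR^m$ satisfy $\HH^{m-1}(S^n\setminus\Phi^{-1}(a))=0$. Then every continuous section $s$ of $E$ vanishes at some point $([z],U)$ for which $\Phi(z)$ lies on the segment $[-a,a]$.
\end{lemma}

\begin{proof}
\emph{A homotopy.} On the open symmetric set $Y=S^n\setminus\Phi^{-1}([-a,a])$ define
\[ \phi_t=\frac{\Phi-ta}{|\Phi-ta|}:Y\to S^{m-1},\qquad t\in[0,1]. \]
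The map $\phi_1$ extends to $S^n\setminus\Phi^{-1}(a)$, so it induces zero on $\HH^{m-1}$. The same is then true of $\phi_0$.

\emph{Passing to the quotient.} Since $\phi_0$ is odd, it induces a map $\psi:Y/\pm\to\RP^{m-1}$, and the double cover $Y\to Y/\pm$ is the pullback of $S^{m-1}\to\RP^{m-1}$. Let $\zeta$ generate $\HH^1(\RP^{m-1})$. Then $\psi^*\zeta$ is the characteristic class of this cover, which is the restriction of the generator of $\HH^1(\RP^n)$. The Gysin sequence
\[ \HH^{m-1}(S^{m-1})\xrightarrow{\ \mathrm{tr}\ }\HH^{m-1}(\RP^{m-1})\longrightarrow \HH^m(\RP^{m-1})=0 \]
shows that $\zeta^{m-1}=\mathrm{tr}(u)$ for some $u$. The transfer $\mathrm{tr}$ is natural, so $\psi^*\zeta^{m-1}=\mathrm{tr}(\phi_0^*u)=0$. Therefore $\xi^{m-1}$ restricts to zero on the open set $O_1=\{([z],U)\in M:z\in Y\}$.

\emph{Conclusion.} The class $e$ restricts to zero on the open set $O_2$ where $s\neq0$. If $O_1\cup O_2=M$, then $\xi^{m-1}e$ comes from $\HH^*(M,O_1\cup O_2)=0$, contrary to lemma \ref{lem:product}. So some point lies in neither set.
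\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We apply lemma \ref{lem:key} to $\Phi=F-\frac12\one$ and $a=\alpha-\frac12\one$. Then $\Phi^{-1}(a)=C$ and $\Phi^{-1}([-a,a])=X$, and $M_X$ is the set of points $([z],U)\in M$ with $z\in X$. So it suffices to construct a section of $E$ that has no zero on $M_X$.

\paragraph{Local sections.}
For $p=(H,U)\in M_X$ put $P(p)=f_1(p)\times\cdots\times f_m(p)\subset U^m$. This set is non-empty, compact and convex. It misses the diagonal of $U^m$, because the $f_i$ are separated. The fiber $E_p$ is the orthogonal complement of the diagonal. Hence there is a $u^p\in E_p$ with
\[ \sprod{u^p}{y}>0\quad\text{for all }y\in P(p). \]
Define a section $s^p$ of $E$ on all of $M$ by
\[ s^p([z],U')=(\pi_{U'}u^p_1,\ldots,\pi_{U'}u^p_m). \]
Let $N_p$ be the set of those $q\in M_X$ for which $\sprod{s^p(q)}{y}\leq0$ for some $y\in P(q)$. It is compact, since the graphs of the $f_i$ are, and it does not contain $p$.

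\paragraph{Gluing.}
Finitely many of the open sets $M\setminus N_p$ cover $M_X$, say those with $p\in J$. For $p\in J$ choose a continuous function $\chi_p:M\to[0,\infty)$ with zero set $N_p$, and put $s=\sum_{p\in J}\chi_ps^p$. Let $q\in M_X$ and $y\in P(q)$. Every term of
\[ \sprod{s(q)}{y}=\sum_{p\in J}\chi_p(q)\sprod{s^p(q)}{y} \]
is non-negative, and at least one is positive. Thus $s(q)\neq0$. By lemma \ref{lem:key} we have $\HH^{m-1}(S^n\setminus C)\neq0$, which proves theorem \ref{thm:main}. \qed

\section{Existence of the $f_i$}
\label{sec:existence}

The next lemma adapts the usual proof of Rado's theorem \cite{rado}.

\begin{lemma}
\label{lem:helly}
Let $\mu$ be a measure, let $A\neq\RR^n$ be a flat, and let $W$ be a linear subspace parallel to $A$. Put $k=\dim A-\dim W\geq0$. Then $A$ contains a translate of $W$ of depth at least $(\depth_\mu A)/(k+1)$.
\end{lemma}

\begin{proof}
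After projecting along $W$ we may assume that $W=0$ and $\dim A=k$. We may also assume that $b=(\depth_\mu A)/(k+1)$ is positive. Consider the compact convex sets of measure greater than $1-b$. The intersection $Q$ of any $k+1$ of them has measure greater than $1-\depth_\mu A$. So $Q$ meets $A$, since otherwise a closed half-space would contain $A$ and miss $Q$. By Helly's theorem in $A$, some point $y\in A$ lies in all of these sets. If a closed half-space has measure less than $b$, then its complement contains one of the sets, and hence contains $y$. Thus $y$ has depth at least $b$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:depth}]
For part 1, lemma \ref{lem:limit} allows us to assume that the measures are continuous. Put
\[ f_i(H,U)=\{y\in U:\depth_{\mu_i}L(H,U,y)\geq\ba_i/r\}. \]
This set is non-empty by lemma \ref{lem:helly} with $A=H$ and $k=r-1$. It is convex, because a half-space containing $L(H,U,y)$ for some $y\in[y',y'']$ contains $L(H,U,y')$ or $L(H,U,y'')$. The graph of $f_i$ is closed by lemma \ref{lem:limit}. It is bounded, because all flats of depth at least $\ba_i/r$ meet a fixed ball. So the $f_i$ are auxiliary functions.

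If there is no $\alpha$-splitting, then by theorem \ref{thm:main} there are $(H,U)$ and a point $y$ lying in every $f_i(H,U)$. The flat $L(H,U,y)$ proves part 1. Part 2 follows from part 1 and proposition \ref{prop:sharp}.
\end{proof}

Other choices of the $f_i$ give the earlier criteria.

\begin{corollary}[Breuer \cite{breuer}]
\label{cor:breuer}
If Breuer's hypothesis holds for $\alpha\in[0,1]^m$, then there is an $\alpha$-splitting.
\end{corollary}

\begin{proof}
Let $0<\eps<1$, and let $h_i$ be the homothety of ratio $1-\eps$ about a fixed relative interior point of $K_i$. The compact set $h_i(\overline{K_i})$ lies in $K_i$. Let $K_i'$ be its closed $\delta$-neighborhood. By compactness we can choose $\delta\in(0,1)$ such that no $(m-2)$-flat meets all the $K'_i$. With $\omega_i$ uniform on $K_i'$, put
\[ \mu_i'=(1-\eps)(h_i)_*\mu_i+\eps\omega_i,\qquad\alpha'_i=(1-\eps)\alpha_i+\eps/2. \]
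By \eqref{eq:K}, a hyperplane missing $K_i'$ has a side of $\mu_i'$-measure at most $(1-\eps)\ba_i<\min\{\alpha'_i,1-\alpha'_i\}$. So every intermediate hyperplane for the new data meets every $K_i'$. Example \ref{ex:aux}(a) and theorem \ref{thm:main} give an $\alpha'$-splitting of the $\mu_i'$. It meets $K_1'$, which stays bounded as $\eps\to0$. By lemma \ref{lem:limit}, a subsequential limit is an $\alpha$-splitting.
\end{proof}

\begin{corollary}[Karasev \cite{karasev}]
\label{cor:karasev}
Let $\mu_1,\ldots,\mu_n$ be continuous and $\alpha\in[0,1]^n\setminus\{\zero,\one\}$. Suppose that a unit normal can be chosen continuously on the set of unoriented hyperplanes that have $\mu_i$-depth at least $\ba_i$ for all $i$. Then there is an $\alpha$-splitting.
\end{corollary}

\begin{proof}
The hyperplanes of this set that are orthogonal to a given line form an interval, so they all receive the same normal. The chosen normals therefore omit a point of $S^{n-1}$. Away from that point the tangent bundle of the sphere is trivial. So each intermediate $H$ has a basis $u_1,\ldots,u_{n-1}$ of its direction space that depends continuously on $H$. Let $o$ be the point of $H$ nearest to the origin. Apply example \ref{ex:aux}(b) to $o,o+u_1,\ldots,o+u_{n-1}$, and then theorem \ref{thm:main}.
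\end{proof}

Theorem \ref{thm:main} is strictly more general than corollary \ref{cor:karasev}. Take two congruent discs with distinct, very close centers, and $\alpha_1=\alpha_2\in(0,\frac12)$. All lines through a center belong to Karasev's set, so no continuous normal exists. The intermediate lines, however, are parallel to the line of centers, and example \ref{ex:aux}(b) applies.

Lemma \ref{lem:helly} also gives a partial converse to theorem \ref{thm:depth}: a deep flat always obstructs some splitting.

\begin{prop}
Let $\mu_1,\ldots,\mu_m$ be continuous and $\eps_i>0$. If an $(m-2)$-flat $L$ has $\depth_{\mu_i}L>(m-1)\eps_i$ for all $i$, then for some $\alpha$ with $\alpha_i\in\{\eps_i,1-\eps_i\}$ there is no $\alpha$-splitting.
\end{prop}

\begin{proof}
By lemma \ref{lem:helly} there are points $x_i\in L$ of $\mu_i$-depth greater than $\eps_i$. These $m$ points have a Radon partition. Put $\alpha_i=\eps_i$ on one class and $\alpha_i=1-\eps_i$ on the other. An $\alpha$-splitting would separate the two classes strictly.
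\end{proof}

\section{Two Masses in the Plane}
\label{sec:plane}

For $m=n$, part 2 of theorem \ref{thm:depth} omits only the case of two planar measures with both ratios on the same side of $\frac12$. Here deeper points can be guaranteed. After reversing the orientation, we may take both ratios below $\frac12$.

\begin{prop}
Let $m=n=2$, $\alpha\in(0,\frac12)^2$ and $\beta\in(0,1]^2$. The alternative holds for $(\alpha,\beta)$ if and only if the following conditions hold for $(i,j)=(1,2)$ and for $(i,j)=(2,1)$:
\begin{enumerate}
\item[(i)] $\beta_i\leq\alpha_i$;
\item[(ii)] $2\beta_i\leq1-\alpha_i$;
\item[(iii)] $\beta_i\leq1-2\alpha_i$ or $2\beta_j\leq\alpha_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Sufficiency.} We may assume that the densities are positive. Suppose that there is neither a splitting nor a deep point. The line that cuts $\alpha_i$ from $\mu_i$ is determined by its normal and depends continuously on it. The two lines never coincide, so their order is the same for all normals. After renumbering, every half-plane with $\mu_2<\alpha_2$ has $\mu_1<\alpha_1$.

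Say that an open half-plane has type $i$ if its $\mu_i$-measure is less than $\beta_i$. The half-planes of the two types cover $\RR^2$, and finitely many of them cover all but a bounded set. By Helly's theorem, three of them cover $\RR^2$. They do not all have the same type, since (i) and (ii) give $3\beta_i\leq1$. If two have type 1, then $1<2\beta_1+\alpha_1$, contrary to (ii). If two have type 2, then $1<\beta_1+2\alpha_1$, so $2\beta_2\leq\alpha_2$ by (iii). The complement of the third half-plane then has $\mu_2<\alpha_2$, and hence $\mu_1<\alpha_1$. This gives $1<\beta_1+\alpha_1\leq2\alpha_1$, a contradiction.

\emph{Necessity.} By symmetry we may take $(i,j)=(1,2)$.

If (i) fails, let $\mu_1$ be uniform on a disc. Let $\mu_2$ be concentrated at a point whose $\mu_1$-depth lies strictly between $\alpha_1$ and $\beta_1$. No line through this point is a splitting, and the point is not deep.

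If (ii) fails, choose $s$ with $(1-\alpha_1)/2<s<\min\{\beta_1,\frac12\}$. Let $\mu_1$ have masses $s,s,1-2s$ at the vertices $p_1,p_2,p_3$ of a triangle. Let $\mu_2$ be uniform on a long thin ellipse that misses $p_3$ and in which $p_1,p_2$ have depth greater than $\alpha_2$. A closed half-plane with $\mu_1\geq\alpha_1$ contains $p_1$ or $p_2$, so it has $\mu_2>\alpha_2$. Thus there is no splitting. Every point other than $p_3$ has $\mu_1$-depth at most $s$, and $p_3$ has $\mu_2$-depth zero.

If (iii) fails, choose $s\in(0,\alpha_1)$ with $1-2s<\beta_1$, and $c$ with $\alpha_2<c<\min\{2\beta_2,\frac12\}$. Let $\mu_2$ be the measure $\nu$ of example \ref{ex:simplex}, with the mass in $B_0$ arranged as follows. Take the image of $\nu|_{B_1\cup B_2}$ under a homothety about $y_0$ of small negative ratio, and add mass $1-2c$ uniformly on $B_0$. Then every line through $y_0$ bisects $\mu_2$. Let $\mu_1$ have mass $s$ at each endpoint of $D$ and mass $1-2s$ at $y_0$. A closed half-plane with $\mu_2=\alpha_2$ does not contain $y_0$, and by (P2) it does not contain both endpoints. So it has $\mu_1\leq s<\alpha_1$. By (P1), points with $z_2\geq-\frac12$ have $\mu_2$-depth at most $c/2<\beta_2$. All other points have $\mu_1$-depth at most $1-2s<\beta_1$.
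\end{proof}

\section{Comparison With Separation by Hyperplanes}
\label{sec:comparison}

We first show that no choice of the functions $g_i$ in Breuer's theorem yields theorem \ref{thm:depth} for $m=n$, even with the factor $2$ replaced by a larger constant. The construction uses the truncation argument familiar from the St.\ Petersburg game. It also uses that entropy is nearly affine on segments but far from affine on a large simplex, as in Ribe's example \cite{ribe}. Below, $e_i$ is the $i$-th standard basis vector.

\begin{prop}
\label{prop:gap}
For every $\eps\in(0,\frac14)$ there are $n$ and continuous measures $\mu_1,\ldots,\mu_n$ on $\RR^n$ with the following properties. No $(n-2)$-flat is $\frac\eps2\one$-deep, so theorem \ref{thm:depth} gives an $\alpha$-splitting for all $\alpha\in[\eps,1-\eps]^n$. But Breuer's hypothesis fails whenever $\ba_i<\frac14$ for all $i$.
\end{prop}

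\begin{proof}
\emph{The last measure.} Fix $T>4/\eps$ and an integer $N$ with $\ln N>8T+1$. Put $n=N+1$. Let $Z=(Z_1,\ldots,Z_N)$ have independent coordinates with density $x^{-2}$ on $[1,\infty)$. For a positive probability vector $t\in\RR^N$ put $h(t)=\ln T-\sum t_i\ln t_i$. Replace $Z_i$ by $0$ whenever $Z_i>T/t_i$. This changes $\sprod{t}{Z}$ with probability at most $1/T$, and the new sum has mean $h(t)$ and variance at most $T$. By Chebyshev's inequality,
\[ \Pr\bigl(|\sprod{t}{Z}-h(t)|>T\bigr)\leq2/T. \]
Let $V$ be uniform on $[-2,-1]\cup[1,2]$ and independent of $Z$. Put $o=(3T,\ldots,3T,0)$, and let $\mu_n$ be the law of $o+V\cdot(Z,1)$. This measure is continuous and symmetric about $o$. For $s\in\RR$ and $\tau\in[0,1]$, the function
\[ \ell(x)=t_1x_1+\cdots+t_Nx_N-sx_n-\tau \]
is distributed under $\mu_n$ as $3T-\tau+V(\sprod{t}{Z}-s)$. Consequently
\begin{align}
s=h(t)&\quad\Longrightarrow\quad\mu_n\{\ell\leq0\}\leq2/T<\eps/2,\label{eq:a}\\
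|s-h(t)|>4T&\quad\Longrightarrow\quad\mu_n\{\ell<0\}\geq\tfrac12(1-2/T)>\tfrac14.\label{eq:b}
\end{align}

\emph{The other measures.} Let $t^{(i)}$ be the probability vector whose $i$-th entry is $1/\delta$ times each of its other entries. Fix $\delta\in(0,1)$ so small that $h(t^{(i)})<\ln T+1$. For $i\leq N$ let $\mu_i$ have mass $\frac12$ at each of $\delta e_i$ and $e_i$. An $(n-2)$-flat of positive depth for these measures meets all the segments $[\delta e_i,e_i]$. So it has the form $\{x_n=0,\ \sum t_ix_i=\tau\}$ with $t$ and $\tau$ as above. By \eqref{eq:a} it is not $\frac\eps2\one$-deep. Now spread each atom uniformly over a small ball. By lemma \ref{lem:limit} there is still no deep flat.

\emph{Breuer's hypothesis.} Suppose that it holds, with all $\ba_i<\frac14$. The points $\delta e_i$ and $e_i$ have $\mu_i$-depth at least $\frac14$, so they lie in $K_i$ by \eqref{eq:K}. The flat $L_i$ spanned by $\delta e_i$ and the $e_j$ with $j\in[N]\setminus\{i\}$ must therefore miss $K_n$. Take a non-constant affine function $\ell_i$ that vanishes on $L_i$ and is non-negative on $K_n$. By \eqref{eq:K} we have $\mu_n\{\ell_i<0\}<\frac14$, so $\ell_i(o)>0$ by symmetry. After a positive rescaling, $\ell_i$ thus has the form above, with $t=t^{(i)}$ and some $s=s_i$. By \eqref{eq:b}, $s_i<\ln T+1+4T$.

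The average of the $\ell_i$ is also non-negative on $K_n$, and its vector $t$ is uniform. By \eqref{eq:K} and \eqref{eq:b}, the average of the $s_i$ is at least $\ln T+\ln N-4T$. This contradicts the choice of $N$.
\end{proof}

One may also relax separation by allowing errors. For $\eps\in[0,1]^m$, call continuous measures \emph{$\eps$-separated} if for every $\emptyset\neq I\subsetneq[m]$ there is an affine function $\ell_I$ with
\[ \mu_i\{\ell_I\leq0\}\leq\eps_i\ \text{ for }i\in I,\qquad \mu_i\{\ell_I\geq0\}\leq\eps_i\ \text{ for }i\notin I. \]
This also gives a criterion, but its loss grows with the number of measures. The positive part follows the cube arguments of \cite{breuer,sot}.

\begin{prop}
Let $\alpha\in(0,1)^m$. If $\eps_i\leq\ba_i/(m-1)$ for all $i$, then $\eps$-separated measures have an $\alpha$-splitting. If $\eps_j>\ba_j/(m-1)$ for some $j$ with $\alpha_j\neq\frac12$, then some $\eps$-separated measures have none.
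\end{prop}

\begin{proof}
Put $\ell_\emptyset=-1$ and $\ell_{[m]}=1$. Identify the vertices of $Q=[0,1]^m$ with the subsets of $[m]$, and take the standard triangulation whose simplices are the chains of subsets. Linear interpolation gives an affine function $\ell_t$ for every $t\in Q$. If $t_i=1$, then $\ell_t$ is a convex combination of the constant $1$ and at most $m-1$ further functions $\ell_I$, all with $i\in I$. So $\mu_i\{\ell_t\leq0\}\leq\ba_i$. Likewise $\mu_i\{\ell_t\geq0\}\leq\ba_i$ if $t_i=0$.

In particular $\ell_t\neq0$ on $\partial Q$, and normalizing its coefficients gives a map $q:\partial Q\to S^n$ that represents $\{\ell_t\geq0\}$. This map extends to $Q$, since $m-1<n$. The function $F_i\circ q-\alpha_i$ is non-positive on the facet $t_i=0$ and non-negative on the facet $t_i=1$. By the Poincar\'e--Miranda theorem, $m$ continuous functions with this property have a common zero. It is mapped to an $\alpha$-splitting.

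For the second claim let $j=m$ and $k=m-1$, and choose $c$ with $\ba_m<c\leq\min\{\frac12,k\eps_m\}$. Let $\mu_m$ spread the masses $1-c,c/k,\ldots,c/k$ uniformly over small congruent balls centered at $0,e_1,\ldots,e_k$. For $i\in[k]$ let $\mu_i$ be concentrated at
\[ p_i=\tfrac14e_i+\tfrac1{4k}(e_1+\cdots+e_k). \]
A hyperplane through all the $p_i$ contains all the midpoints $e_i/2$. If one of its sides contains the fraction $\theta$ of the ball at $0$, it contains the fraction $1-\theta$ of each other ball. So both sides have $\mu_m$-measure at least $c$, and there is no $\alpha$-splitting.

The function $b_i(x)=4x_i-1/k$ equals $1$ at $p_i$, vanishes at the other points $p_l$, and is negative at all centers except $e_i$. For $\emptyset\neq I\subset[k]$ pick $i\in I$ and put
\[ \ell_I=b_i+\delta\Bigl(\sum_{l\in I}b_l-\sum_{l\in[k]\setminus I}b_l\Bigr),\qquad \ell_{[m]\setminus I}=-\ell_I. \]
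If $\delta>0$ and the balls are small, these functions have the required strict sign at every $p_l$ and on all balls but one, of mass $c/k\leq\eps_m$. Finally, spread the point masses over small balls and use lemma \ref{lem:limit}.
\end{proof}

The corollary on $(\beta,\gamma)$-separated point sets in section 4 of the arXiv version of \cite{bhhsw} asserts a discrete criterion of this kind without the factor $m-1$. The construction above shows that it cannot hold as stated. In $\RR^3$ take $P_1=\{p_1\}$ and $P_2=\{p_2\}$, with $k=2$. Let $P_3$ consist of $e_1$, $e_2$, two points very near $\rho e_3$ and two points very near $-\rho e_3$, where $\rho>0$ is small, and perturb everything into general position. Every sign pattern is realized by a plane that misplaces at most one point of $P_3$ and no other point. The normals can all be taken to point upwards, by using $\ell_I+x_3$. So the sets are $((1,1,2),(1,1,5))$-separated in the sense of \cite{bhhsw}. But after projecting along the line $p_1p_2$, the set $P_3$ consists of three close pairs surrounding the image of that line. Every plane through $p_1$ and $p_2$ therefore has at least two points of $P_3$ strictly on each side, and there is no $(1,1,2)$-cut.

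\end{document}
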